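\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\pin}{\mathcal{P}}

\begin{document}

\title{Certified Machine Learning for Quantum Key Distribution:\\ Closed-Loop Security and the Optimal Key Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Machine Learning (ML) is widely used to tune Quantum Key Distribution (QKD) systems and to predict their key rates. However, a prediction is not a security proof, and a model that learns during a run is trained on data that the eavesdropper controls. In this paper, we establish how such a model can be used safely and how much key it can gain. We give four results for finite-dimensional protocols. First, one eigenvalue computation turns any model output into a certified finite-size key estimate, and these certificates lose nothing against R\'enyi entropy accumulation. Second, an arbitrary or poisoned model may change the source, the measurement, and the key estimate in every round. The key remains composably secret against coherent attacks, with any number of pulses in flight, provided that one matrix is committed when each pulse is emitted. Third, for stationary channels with memory and immediate announcements, the optimal rate before error correction is the mean single-round rate at the conditional distribution of the next announcement. This holds when one pulse is in flight, and at any latency for entanglement-based protocols and single-photon BB84. One online learner attains this rate without knowing the channel, and no model can exceed it. Finally, the commitment cannot be dropped. With two pulses in flight, an undetectable attack makes a learner output a fully compromised key, although each of its estimates passes the single-round test of entropy accumulation.
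\end{abstract}

\section{Introduction}

Quantum Key Distribution (QKD) allows Alice and Bob to establish a key that is secret from any eavesdropper, Eve. Practical links drift and fluctuate, and Machine Learning (ML) is a natural tool for following these changes. Al-Kuwari \emph{et al.} \cite{survey} surveyed its use in parameter optimization, attack detection, protocol selection, key metrics prediction, and network management. The gains they collect are empirical. They note that predicted key rates carry no security guarantee and that model poisoning has received little attention, and they list online learning as an open problem.

Earlier work addresses parts of this problem, as summarized in Table~\ref{tab:comparison}. Zhou \emph{et al.} \cite{zhou} and Liu \emph{et al.} \cite{liu} trained networks whose predicted rates are secure on between 99.15\% and 99.59\% of test inputs. Winick \emph{et al.} \cite{winick} showed how duality turns an approximate solution into a valid bound, and Huber \emph{et al.} \cite{huber} applied such a posteriori certification to finite-size rates. Wang and Chau \cite{wang} reported certified bounds for learned decoy-state predictions. For time-varying links, Lemonwala and Niure Kandel \cite{feed} changed settings between separately secured blocks, while Mannalath \emph{et al.} \cite{mann} derived mixture-martingale bounds on aggregate counts. Poisoning of a controller has been studied as a denial-of-service attack \cite{dos}.

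The closest results come from entropy accumulation. Zhang \emph{et al.} \cite{qpe} allowed the entropy estimate to be updated in every round, without a constraint from a trusted source. Metger and Renner \cite{metger} treated trusted sources when Eve holds one pulse at a time. Fawzi \emph{et al.} \cite{fawzi} allowed many pulses in flight and a time-dependent estimate that is fixed in advance. Arqand and Tan \cite{meat} introduced the marginal-constrained entropy accumulation theorem (MEAT), which underlies current security proofs \cite{tupkary,huber} and is presented as allowing fully adaptive estimates. To our knowledge, none of these works gives a learning rule with a regret guarantee or determines the optimal rate for channels with memory.

\begin{table}[h]
\caption{Comparison of adaptive key estimation in selected works.}
\label{tab:comparison}
\centering\small
\begin{tabular}{@{}l p{0.34\linewidth} p{0.44\linewidth}@{}}
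\toprule
\textbf{Paper} & \textbf{What is adapted} & \textbf{Guarantee and scope}\\
\midrule
\cite{zhou,liu} & Predicted rate, offline & Empirical\\
\cite{feed} & Settings, between blocks & Finite-size cost paid in every block\\
\cite{qpe} & Estimate, in every round & No source constraint\\
\cite{fawzi} & Estimate, on a fixed schedule & At most the rate of the average statistics on a stationary channel\\
\cite{meat} & Estimate, in every round & Needs a further hypothesis (Theorem~\ref{thm:attack})\\
This paper & Source, measurement, and estimate, in every round & Secure at any latency, with a regret bound and a converse\\
\bottomrule
\end{tabular}
\end{table}

Compared to these studies, we prove security for a complete feedback loop with many pulses in flight, and we identify the best rate that learning can reach. We also show that adaptive estimates are unsafe if each is only checked separately against the source constraint. On a simple burst channel, our rate is more than $2.4$ times the limit for estimates fixed in advance.

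The rest of the paper proceeds as follows. Section~\ref{sec:pre} introduces the model, and Section~\ref{sec:tax} classifies learners by when they make their decisions. Section~\ref{sec:pred} treats certified prediction, and Section~\ref{sec:opt} proves closed-loop security. Section~\ref{sec:mem} determines the optimal rate, and Section~\ref{sec:attack} presents the attack. We close with challenges and open problems.

\section{Preliminaries}
\label{sec:pre}

All systems are finite-dimensional, with no bound on Eve's dimension. Logarithms are natural, and lengths are in nats unless stated otherwise. We fix $\beta\in(0,1/2]$ before the run and set $\alpha=1/(1-\beta)$.

\subsection{Protocol Rounds}

We use the source-replacement description. A round consists of two parts.
\begin{itemize}
\item \texttt{Source}: Alice prepares a pure state on $AA'$, with marginal $\tau>0$ on $A$, and sends $A'$. Eve delivers a system $B$. In an entanglement-based protocol, $A$ is trivial and $B$ contains both parties' systems.
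\item \texttt{Measurement}: There are operators $V_c:AB\to Q$ with $\sum_cV_c^\dagger V_c=\id$, and orthogonal projectors $\Pi_z$ on $Q$ that sum to $\id$. The public announcement $c\in\mathcal C$ and the raw key symbol $z$ occur with probability $\Tr\Pi_zV_c\rho V_c^\dagger$.
\end{itemize}
Every POVM $\{M_{c,z}\}$ has this form, with $V_c=\sum_z|z\rangle\otimes M_{c,z}^{1/2}$. The space $Q$ and the projectors may depend on $c$, which we suppress in the notation. An announcement that carries no key has the single projector $\id$. We write $\pin(X)=\sum_z\Pi_zX\Pi_z$ and $p_\rho(c)=\Tr V_c\rho V_c^\dagger$.

If $E$ purifies $\rho$, then $H(Z|CE)$ equals \cite{winick}
\[
H(\rho)=\sum_cD\big(V_c\rho V_c^\dagger\,\big\|\,\pin(V_c\rho V_c^\dagger)\big).
\]
The usual asymptotic rate before error correction is
\[
r(p)=\min\{H(\rho):\rho_A=\tau,\ p_\rho=p\}.
\]
It is defined on the compact convex set $\mathcal Q=\{p_\rho:\rho_A=\tau\}$.

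\subsection{Timing and Adversary}

The $n$ rounds are measured and announced in order. The \emph{latency} $d\ge1$ is the number of pulses in flight: pulse $t$ is emitted after round $t-d$ is announced and before round $t-d+1$ is measured. Between any two events, Eve may apply any instrument to everything she holds.

The \emph{history} $v$ contains the announcements so far, all public random seeds, and any classical data that Eve feeds to the model, such as false sensor readings or new weights. The model is an arbitrary function of the history. It has no access to the parties' private data.

A protocol is \emph{$\varepsilon$-secret} if, under every attack, its output is within trace distance $\varepsilon$ of the state in which the key is replaced by an independent uniform string of the same length. With the usual verification hash for correctness, this gives composable security.

\subsection{Entropic Tools}

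For a positive operator $\omega_{ZE}$ that is classical on $Z$, let
\[
N(\omega)=\inf_{\xi}\big\|\xi^{-\beta/2}\omega\,\xi^{-\beta/2}\big\|_\alpha ,
\]
where $\xi$ ranges over full-rank states of $E$. For a normalized state, $N=e^{-\beta H^\uparrow_\alpha(Z|E)}$, where $H^\uparrow_\alpha$ is the sandwiched conditional R\'enyi entropy. For $\rho\ge0$ on $Q$, let $N^*(\rho)$ be the value of $N$ when $Z$ is measured with $\{\Pi_z\}$ and $E$ purifies $\rho$. We use the following published facts.
\begin{itemize}
\item \texttt{Privacy amplification} \cite{dupuis}: Hashing $Z$ to length $\ell$ with a public pairwise independent hash leaves trace distance at most $e^{\beta(\ell-\ln4)}N(\omega)$ from the ideal operator.
\item \texttt{Data processing and duality} \cite{toma}: Every extension of $\rho$ gives $N\le N^*(\rho)$. With $U=\sum_z|z\rangle\otimes\Pi_z$,
\begin{equation}\label{eq:dual}
N^*(\rho)=\max_\nu\big\|(\id\otimes\nu^{\beta/2})U\rho^{1/2}\big\|^2_{2/(1+\beta)},
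\end{equation}
where $\nu$ ranges over states of $Q$. This is the identity $H_\alpha^\uparrow(Z|E)=-H^\uparrow_{1/(1+\beta)}(Z|Q)$ for pure states.
\item \texttt{Interpolation} \cite{beigi}: Let $T(w)$ be a bounded analytic matrix function on $0\le\operatorname{Re}w\le1$. If $\|T\|_\infty\le1$ on $\operatorname{Re}w=0$ and $\|T\|_2\le1$ on $\operatorname{Re}w=1$, then $\|T(\beta)\|_{2/\beta}\le1$.
\item \texttt{Continuity} \cite{winter}: For two states at trace distance at most $\varepsilon$, the values of $H(K|E)$ differ by at most $2\varepsilon\ln\dim K+2\ln2$.
\end{itemize}
We also use Sion's minimax theorem for biaffine functions on two convex sets, one of which is compact.

\section{Taxonomy}
\label{sec:tax}

A model estimates the key through a \emph{score} $g\in\mathbb R^{\mathcal C}$, also called a tradeoff function. A round with announcement $c$ is credited with $g(c)$, and the total is $G=\sum_tg_t(c_t)$. Let
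\[
\Psi_g(\rho)=\sum_ce^{\beta g(c)}N^*(V_c\rho V_c^\dagger).
\]
We call $g$ \emph{normalized} if $\Psi_g(\rho)\le1$ for all states with $\rho_A=\tau$. This is the single-round test of MEAT. It says that the weighted R\'enyi entropy of Van Himbeeck and Brown, as used in \cite{meat}, is nonnegative.

We replace this test with a matrix inequality. For $\sigma>0$ on $Q$, define
\begin{equation}\label{eq:Y}
Y_\sigma=\pin(\sigma)^{\beta/2}\,\sigma^{-\beta}\,\pin(\sigma)^{\beta/2},
\end{equation}
and let $\mathcal W$ be the convex hull of these operators.

\begin{definition}
A \emph{price} is an operator $\Lambda>0$ on $A$ with $\Tr\tau\Lambda=1$. It \emph{certifies} $g$ if there are $Y_c\in\mathcal W$ such that
\begin{equation}\label{eq:cert}
\sum_ce^{\beta g(c)}V_c^\dagger Y_cV_c\le\Lambda\otimes\id_B .
\end{equation}
\end{definition}

The price is the Lagrange multiplier of the source constraint. We distinguish three classes of learners.
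\begin{itemize}
\item \texttt{Fixed}: All settings and normalized scores are chosen before the run.
\item \texttt{Committed}: The source and the price $\Lambda_t$ are chosen when pulse $t$ is emitted. The measurement and the score $g_t$ may be chosen at any time before round $t$ is measured, provided that $\Lambda_t$ certifies $g_t$.
\item \texttt{Uncommitted}: The score $g_t$ may depend on all earlier announcements and only has to be normalized.
\end{itemize}
In a prepare-and-measure protocol, Alice's choice of signal is part of the source setting, so it is fixed at emission.

\section{ML for QKD Key Metrics Prediction}
\label{sec:pred}

Suppose that a model outputs any price $\Lambda$, any vector $f$, and any matrices $\sigma_c>0$. Then $\Lambda$ certifies $g=f-\kappa$, where
\[
\kappa=\frac1\beta\ln\Big\|\Lambda^{-1/2}\Big(\sum_ce^{\beta f(c)}V_c^\dagger Y_{\sigma_c}V_c\Big)\Lambda^{-1/2}\Big\|_\infty .
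\]
Only this largest eigenvalue has to be bounded reliably. A poor prediction lowers the score but cannot invalidate it.

\subsection{Protocol-agnostic Certificates}

The next lemma explains the form of \eqref{eq:Y}. Its first half uses interpolation in the manner of Beigi \cite{beigi}. Its second half uses a fixed-point condition of the kind found by Hayashi and Tomamichel \cite{ht}. Related supporting hyperplanes appear in \cite{cheng}.

\begin{lemma}\label{lem:var}
For every $\rho\ge0$, $N^*(\rho)=\inf_{\sigma>0}\Tr\rho Y_\sigma$. For product projectors, $Y_{\sigma\otimes\sigma'}=Y_\sigma\otimes Y_{\sigma'}$.
\end{lemma}

\begin{proof}
The product rule follows from \eqref{eq:Y}.

\emph{Upper bound.} Put $s=\pin(\sigma)$. By continuity, it suffices to consider $\nu>0$ in \eqref{eq:dual}. Define
\[
T(w)=(\id\otimes\nu^{w/2})\,U\,s^{-w/2}\sigma^{w/2}.
\]
On $\operatorname{Re}w=0$, this is an isometry. On $\operatorname{Re}w=1$,
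\[
\|T(w)\|_2^2=\Tr\big[s^{-\bar w/2}\pin(\nu)s^{-w/2}\sigma\big]=\Tr\pin(\nu)=1,
\]
because the operator multiplying $\sigma$ is block diagonal, so $\sigma$ can be replaced by $s$. Hence $\|T(\beta)\|_{2/\beta}\le1$. The matrix in \eqref{eq:dual} equals $T(\beta)\sigma^{-\beta/2}s^{\beta/2}\rho^{1/2}$. H\"older's inequality now gives
\[
N^*(\rho)\le\|\sigma^{-\beta/2}s^{\beta/2}\rho^{1/2}\|_2^2=\Tr\rho Y_\sigma .
\]

\emph{Attainment.} First let $\rho>0$, and put $a=1/(1+\beta)$. Let $\nu$ maximize $F(\nu)=\Tr(\rho^{1/2}\nu^\beta\rho^{1/2})^a$ over block-diagonal states. Since $(\id\otimes\nu^{\beta/2})U=U\nu^{\beta/2}$, equation \eqref{eq:dual} gives $N^*(\rho)\ge F(\nu)^{1+\beta}$.

The maximizer has full rank. Otherwise, mix it with weight $x$ with the maximally mixed state on its kernel. Concavity gives $\Tr(X+X')^a\ge\Tr X^a+a\|X+X'\|_\infty^{a-1}\Tr X'$ for $X,X'\ge0$. Thus $F$ gains a term of order $x^\beta$ and loses only $O(x)$, which is a contradiction for small $x$.

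Put $S=\nu^\beta$ and $\sigma=(S^{1/2}\rho S^{1/2})^a$, so that $\Tr\sigma=F(\nu)$. The gradient of $F$ with respect to $S$ is $aS^{-1/2}\sigma S^{-1/2}$. The gradient of the constraint $\Tr S^{1/\beta}=1$ is proportional to $S^{1/\beta-1}$. Stationarity over block-diagonal $S$ therefore gives $\pin(\sigma)=F(\nu)\nu$. Consequently,
\[
\Tr\rho Y_\sigma=F(\nu)^\beta\Tr\sigma^{1+\beta}\sigma^{-\beta}=F(\nu)^{1+\beta}\le N^*(\rho).
\]
For singular $\rho$, use $\inf_\sigma\Tr\rho Y_\sigma\le N^*(\rho+x\id)$ and let $x\downarrow0$. The function \eqref{eq:dual} is continuous in $\rho$.
\end{proof}

\begin{proposition}\label{prop:tight}
For scores $g_1,\dots,g_J$, consider the condition
\begin{equation}\label{eq:ens}
\sum_j\Psi_{g_j}(\rho_j)\le1\quad\text{whenever }\rho_j\ge0\text{ and }\sum_j(\rho_j)_A=\tau .
\end{equation}
If one price certifies all the $g_j$, then \eqref{eq:ens} holds. Conversely, if \eqref{eq:ens} holds, then for every $\zeta>0$ one price certifies all the $g_j-\zeta$.
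\end{proposition}

\begin{proof}
Lemma~\ref{lem:var} and \eqref{eq:cert} give $\Psi_{g_j}(\rho_j)\le\Tr\Lambda(\rho_j)_A$. Summing proves the first claim.

For the converse, write $K_j=\sum_ce^{\beta g_j(c)}V_c^\dagger Y_{j,c}V_c$. By Lemma~\ref{lem:var}, the sum in \eqref{eq:ens} is the infimum of $\sum_j\Tr K_j\rho_j$ over $Y_{j,c}\in\mathcal W$. The admissible tuples $(\rho_j)$ form a compact convex set. By the minimax theorem, some choice of the $Y_{j,c}$ has $\max_{(\rho_j)}\sum_j\Tr K_j\rho_j<e^{\beta\zeta}$.

The dual of this semidefinite program minimizes $\Tr\tau\Lambda'$ subject to $\Lambda'\otimes\id\ge K_j$ for all $j$. It is strictly feasible, so the two values agree. Take a feasible $\Lambda'$ with $\Tr\tau\Lambda'<e^{\beta\zeta}$, and add a multiple of $\id$ to reach equality. Then $e^{-\beta\zeta}\Lambda'$ is the required price.
\end{proof}

For $J=1$, certified and normalized scores agree up to an arbitrarily small loss. For $J>1$, condition \eqref{eq:ens} describes an eavesdropper who first acts on a pulse and then decides which score will be applied to it. A common price is exactly what is needed against her.

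\subsection{Protocol-specific Certificates}

Consider single-photon BB84 with uniform basis choices. Here $A$ is a qubit with $\tau=\id/2$, and $B$ is a qubit or the vacuum. The announcement is $\perp$ for no detection, $\times$ for different bases, and $\mathsf k$ if both bases are $Z$. If both bases are $X$, it is the error bit $j\in\{0,1\}$.

Let $P_j$ project onto $X\otimes X=(-1)^j$ in the detected subspace. Then $V_{\mathsf k}=(P_0+P_1)/2$, $V_j=P_j/2$, $V_\times=(P_0+P_1)/\sqrt2$, and the key projectors are $|z\rangle\langle z|_A$.

Let $q$ be any forecast of the error bit with $q(j)>2^{-1/\beta}$. Take $\sigma_{\mathsf k}=\sum_jq(j)P_j$ on the detected subspace, and the identity on the vacuum. On the detected subspace, $\pin(\sigma_{\mathsf k})=\id/2$ and $Y_{\mathsf k}=\sum_j(2q(j))^{-\beta}P_j$. All other $Y_c$ equal $\id$. The score
\begin{equation}\label{eq:bb84}
g^q(\mathsf k)=\ln2,\qquad g^q(j)=\tfrac1\beta\ln\big(2-q(j)^{-\beta}\big),\qquad g^q(\perp)=g^q(\times)=0
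\end{equation}
is certified by $\Lambda=\id$. Indeed, the left side of \eqref{eq:cert} equals $1$ on the vacuum and
\[
\tfrac14q(j)^{-\beta}+\tfrac14\big(2-q(j)^{-\beta}\big)+\tfrac12=1
\]
on each $P_j$. As $\beta\to0$, $g^q(j)\to\ln q(j)$. In this limit, the total score is the raw key length minus the forecaster's logarithmic loss on the tests. The price is constant, so every causal forecaster defines a committed learner.

\section{ML for QKD Parameter Optimization}
\label{sec:opt}

We now let the model change intensities, basis probabilities, polarization settings, or the protocol itself during the run. After the last round, the parties reconcile and verify their raw keys. For each history, we assign lengths $\lambda(l)$ to the accepted transcripts $l$ of this step such that $\sum_le^{-\lambda(l)}\le1$. A fixed-length syndrome and tag qualify, as does any prefix-free encoding of an interactive exchange.

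\begin{theorem}\label{thm:sec}
Consider any committed learner, any latency, and any attack. Let $\omega_v$ be the subnormalized state of the raw key and Eve's system for the final history $v$. Then
\begin{equation}\label{eq:acc}
\sum_ve^{\beta G(v)}N(\omega_v)\le1 .
\end{equation}
On acceptance, hash the raw key to the largest nonnegative multiple $\ell$ of $\ln2$ satisfying
\begin{equation}\label{eq:len}
\ell\le G-\lambda(l)-\beta^{-1}\ln(1/\varepsilon)+\ln4 .
\end{equation}
Set $\ell=0$ if there is no such multiple or if verification fails. The resulting protocol is $\varepsilon$-secret.
\end{theorem}

The proof follows an operator-valued potential through the run. This combines the supermartingale view of \cite{qpe} with the type of dual argument that Kitaev used for coin flipping \cite{coin}.

\begin{proof}
Defer Alice's measurement of $A_t$ until round $t$ is measured. In that round, apply the instrument $\{V_c\}$, keep $Q_t$, and defer the measurement $\{\Pi_z\}$ to the end. The model does not read these systems, so $\omega_v$ is unchanged.

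At any moment, let rounds $1,\dots,i$ be complete, let pulses $i+1,\dots,k$ be in flight, and let $\rho_v$ be the subnormalized global state for the current history $v$. Define
\[
\Phi=\sum_v\Tr\Big[\rho_v\Big(\bigotimes_{t\le i}e^{\beta g_t(c_t)}Y_{t,c_t}\Big)\otimes\Big(\bigotimes_{i<t\le k}\Lambda_t\Big)\otimes\id\Big].
\]
Here $Y_{t,c_t}$ acts on $Q_t$ and $\Lambda_t$ acts on $A_t$. Initially, $\Phi=1$. There are three kinds of event.
\begin{itemize}
\item \texttt{Emission}: A fresh source state is appended. Each term is multiplied by $\Tr\tau_t\Lambda_t=1$.
\item \texttt{Action of Eve}: Her instrument acts where the operator in $\Phi$ is the identity. The other factors are already fixed, so summing over her outcomes leaves $\Phi$ unchanged.
\item \texttt{Measurement of round $t$}: After summing over $c_t$, the factor $\Lambda_t\otimes\id_B$ is replaced by the left side of \eqref{eq:cert}. The other factors are positive. They do not depend on $c_t$, because the prices of all pulses in flight are committed. Hence $\Phi$ does not increase.
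\end{itemize}
Thus $\Phi\le1$ at the end. By Lemma~\ref{lem:var}, $\bigotimes_tY_{t,c_t}$ is a convex combination of operators $Y_\sigma$ on $Q_1\cdots Q_n$. The same lemma and data processing give $N(\omega_v)\le\Tr[\rho_v\bigotimes_tY_{t,c_t}]$. This proves \eqref{eq:acc}.

Next, let $\omega_{v,l}$ be the part of $\omega_v$ with accepted transcript $l$, so that $\sum_l\omega_{v,l}\le\omega_v$. Fix $\xi$ and put $X_l=\xi^{-\beta/2}\omega_{v,l}\xi^{-\beta/2}$. H\"older's inequality and the superadditivity of $\Tr X^\alpha$ on positive matrices give
\[
\sum_le^{-\beta\lambda(l)}\|X_l\|_\alpha\le\Big(\sum_le^{-\lambda(l)}\Big)^{\beta}\Big(\sum_l\Tr X_l^\alpha\Big)^{1/\alpha}\le\big\|\xi^{-\beta/2}\omega_v\xi^{-\beta/2}\big\|_\alpha .
\]
Taking the infimum over $\xi$ yields $\sum_le^{-\beta\lambda(l)}N(\omega_{v,l})\le N(\omega_v)$.

Finally, apply privacy amplification for each pair $(v,l)$. Pairs with $\ell=0$ contribute no error. By \eqref{eq:len} and \eqref{eq:acc}, the total trace distance is at most
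\[
\varepsilon\sum_{v,l}e^{\beta(G(v)-\lambda(l))}N(\omega_{v,l})\le\varepsilon. \qedhere
\]
\end{proof}

By Proposition~\ref{prop:tight}, this theorem recovers the MEAT key length for fixed learners, up to an arbitrarily small change of the scores. The finite-size term in \eqref{eq:len} is paid once, however often the settings change. Withholding announcements only restricts Eve. The scores can therefore also be computed in post-processing, as long as $\Lambda_t$ uses only rounds that were measured before pulse $t$ was emitted.

\section{ML for QKD over Channels with Memory}
\label{sec:mem}

We now fix the source and the measurement and ask how much key learning can provide. An \emph{honest channel} is a law $P$ of the announcements whose forecasts
\[
p_t=P(c_t=\cdot\mid c_1,\dots,c_{t-1})
\]
lie in $\mathcal Q$. This holds whenever a hidden classical process, independent of the parties' choices, selects the channel for each pulse. In that case, $p_t$ is a posterior mixture of points of $\mathcal Q$. Fading, polarization drift, and burst noise are examples.

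\subsection{Limits of Learning}

An \emph{extraction rule} computes a key from the raw key, the announcements, and a public seed. Its length $\ell\le\ell_{\max}$ may be any function of the entire announcement string. We do not charge for reconciliation in this definition.

\begin{theorem}\label{thm:conv}
At any latency, every $\varepsilon$-secret extraction rule satisfies
\[
\E_P\,\ell\le\sum_{t=1}^n\E_P\,r(p_t)+2\varepsilon\ell_{\max}+2\ln2 .
\]
\end{theorem}

\begin{proof}
Eve stores pulse $t$ until $c_{t-1}$ is announced. She computes $p_t$ and a state $\rho_t$ that attains $r(p_t)$. Since $(\rho_t)_A=\tau$, an isometry $A'_t\to B_tE_t$ turns the source state into a purification of $\rho_t$. She applies it and keeps $E_t$.

The announcements then have law $P$. Conditioned on all of them, the state of the pairs $Z_tE_t$ is a product. Hence $H(Z^n|C^nE^n)=\sum_t\E_Pr(p_t)$.

The key $K$ is a function of $Z^n$ and public data, so its entropy given Eve's view is no larger. In the ideal state, that entropy equals $\E_P\ell$. Continuity, with $\ln\dim K\le\ell_{\max}$, completes the proof.
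\end{proof}

\subsection{A Universal Online Learner}

For $M\ge1$, a \emph{tangent of size $M$} is a triple $(f,(W_c),L)$ with
\begin{equation}\label{eq:tan}
\sum_cV_c^\dagger\big(f(c)\id-W_c\big)V_c\le L\otimes\id_B .
\end{equation}
Here $|f(c)|\le M$, and $L$ is Hermitian with $\|L\|_\infty\le M$ and $\Tr\tau L=0$. Each $W_c$ is a convex combination of operators $W_\sigma=\ln\sigma-\ln\pin(\sigma)$ with $e^{-M}\id\le\sigma\le\id$.

The vectors $f$ of such tangents form a compact convex set $\mathcal F_M$ containing $0$. For any distribution $p$, let $r_M(p)=\max_{f\in\mathcal F_M}p\cdot f$. This function is convex, continuous, and nonnegative.

\begin{lemma}\label{lem:tan}
(i) For $p\in\mathcal Q$, $r_M(p)$ increases to $r(p)$ as $M\to\infty$.
(ii) If $\beta M\le1/3$, then for every tangent of size $M$ the price $\id+\beta L$ certifies $f-10\beta M^2$.
\end{lemma}

\begin{proof}
(i) For $X\ge0$, data processing gives
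\[
D(X\|\pin X)-\Tr XW_\sigma=D(X\|\sigma)-D(\pin X\|\pin\sigma)\ge0 .
\]
The difference tends to zero for $\sigma=X+x\id$ as $x\downarrow0$. Thus $H(\rho)=\sup_W\sum_c\Tr V_c\rho V_c^\dagger W_c$. Together with \eqref{eq:tan}, this gives $r_M\le r$ on $\mathcal Q$.

For the limit, drop the size bounds and consider
\[
p\cdot f+\Tr\rho\Big[\sum_cV_c^\dagger\big(W_c-f(c)\id\big)V_c+L\otimes\id\Big].
\]
Its supremum over $(f,W,L)$ is $H(\rho)$ if $p_\rho=p$ and $\rho_A=\tau$, and is $+\infty$ otherwise. Its minimum over states $\rho$ is $p\cdot f+x$, where $x$ is the smallest eigenvalue of the bracket. By the minimax theorem, $p\cdot f+x$ can be made arbitrarily close to $r(p)$. The triple $(f+x,W,L)$ satisfies \eqref{eq:tan}. It has finite size, because rescaling $\sigma$ does not change $W_\sigma$.

(ii) The operator $e^{\beta f(c)}Y_\sigma$ is a product of four exponentials. The norms of the exponents sum to at most $y=3\beta M\le1$. Expanding the product,
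\[
\big\|e^{\beta f(c)}Y_\sigma-\id-\beta\big(f(c)\id-W_\sigma\big)\big\|_\infty\le e^y-1-y\le6.5\beta^2M^2 .
\]
Form $Y_c$ with the same convex weights as $W_c$, and put $\Lambda=\id+\beta L\ge\frac23\id$. Then \eqref{eq:tan} gives
\[
\sum_ce^{\beta f(c)}V_c^\dagger Y_cV_c\le(\Lambda+6.5\beta^2M^2\id)\otimes\id\le e^{10\beta^2M^2}\Lambda\otimes\id. \qedhere
\]
\end{proof}

Let any model assign to pulse $t$ a \emph{context} $x_t$ in a finite set $\mathcal X$, using the history at emission. The context could be a quantized state of a recurrent network. The learner combines online gradient ascent \cite{zink} with the interleaving method for delayed feedback \cite{delay}.
\begin{itemize}
\item \texttt{Initialization}: Keep a vector in $\mathcal F_M$, initially $0$, for each context and each residue modulo $d$.
\item \texttt{Emission}: Let $f_t$ be the vector for $(x_t,\,t\bmod d)$. Commit the price from Lemma~\ref{lem:tan}(ii), and use $g_t=f_t-10\beta M^2$.
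\item \texttt{Update}: When $c_t$ is announced, add $2M\sqrt{|\mathcal C|/i}$ to coordinate $c_t$ of that vector, where $i$ counts its uses. Then project it onto $\mathcal F_M$.
\end{itemize}
Each update is complete before the same vector is needed again.

\begin{theorem}\label{thm:regret}
Let $n\ge\ln(1/\varepsilon)>0$ and $\beta=M^{-1}\sqrt{\ln(1/\varepsilon)/(10n)}$. The learner is $\varepsilon$-secret. On every accepted run,
\[
\ell\ge\sum_{x\in\mathcal X}n_x\,r_M(\hat p_x)-3M\sqrt{d\,|\mathcal X|\,|\mathcal C|\,n}-7M\sqrt{n\ln(1/\varepsilon)}-\lambda ,
\]
where $n_x$ is the number of rounds with context $x$, and $\hat p_x$ is their empirical distribution of announcements.
\end{theorem}

\begin{proof}
We have $\beta M\le1/3$, so the learner is committed and Theorem~\ref{thm:sec} applies.

On a convex set of diameter at most $\Delta$, projected gradient ascent with unit gradients and steps $\Delta/\sqrt i$ has regret at most $\frac32\Delta\sqrt m$ over $m$ steps \cite[Theorem 3.1]{hazan}. Here $\Delta=2M\sqrt{|\mathcal C|}$. Compare each vector of context $x$ with a maximizer for $r_M(\hat p_x)$. Summing over the $d|\mathcal X|$ vectors and applying Cauchy--Schwarz gives
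\[
\sum_tf_t(c_t)\ge\sum_xn_xr_M(\hat p_x)-3M\sqrt{d|\mathcal X||\mathcal C|n}.
\]
The term $\ln4$ in \eqref{eq:len} absorbs the rounding. The remaining cost is
\[
10\beta M^2n+\beta^{-1}\ln(1/\varepsilon)=2M\sqrt{10n\ln(1/\varepsilon)}\le7M\sqrt{n\ln(1/\varepsilon)}. \qedhere
\]
\end{proof}

\subsection{The Optimal Rate}

Let $P$ be a stationary honest channel, extended to all integer times. Define
\[
p^{(d)}=P(c_0=\cdot\mid c_{-d},c_{-d-1},\dots).
\]
Let $R_d(P)$ be the supremum of $\liminf_n\E_P\ell/n$ over sequences of extraction rules that are $\varepsilon_n$-secret at latency $d$, with $\varepsilon_n\to0$ and $\varepsilon_n\ell_{\max}=o(n)$. We call the source constraint \emph{inactive} if dropping $\rho_A=\tau$ leaves $r$ unchanged on $\mathcal Q$. This is always the case for entanglement-based protocols.

The following result is a cryptographic counterpart of Algoet's theorem on universal gambling \cite{algoet}.

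\begin{theorem}\label{thm:cap}
For every stationary honest channel,
\[
\E\,r(p^{(d)})\le R_d(P)\le\E\,r(p^{(1)}).
\]
If $d=1$, or if the source constraint is inactive, then $R_d(P)=\E\,r(p^{(1)})$. The achievable rates are reached by a learner that does not depend on $P$.
\end{theorem}

\begin{proof}
By stationarity, $p_t$ is distributed as the conditional expectation of $p^{(1)}$ given the last $t-1$ announcements. Jensen's inequality for $r_M$ and Lemma~\ref{lem:tan}(i) give $\E r(p_t)\le\E r(p^{(1)})$. The upper bound follows from Theorem~\ref{thm:conv}.

For the lower bound, apply Theorem~\ref{thm:regret} with $\lambda=0$, $M=\ln n$, and $\varepsilon_n=e^{-\sqrt n}$. Use the context $(c_{t-d-m+1},\dots,c_{t-d})$, padded arbitrarily at the start, where $m\to\infty$ and $|\mathcal C|^m\le\sqrt n$. Both penalty terms are $o(n)$, and $\ell_{\max}\le n\ln n+\ln4$.

Fix $m_0$ and $M_0$. Let $p^{(d,m_0)}$ be the law of $c_0$ given $c_{-d-m_0+1},\dots,c_{-d}$. For large $n$, the sum $\sum_xn_xr_M(\hat p_x)$ is at least the total of any rule that maps the last $m_0$ context symbols to a vector in $\mathcal F_{M_0}$. Choose the rule that attains $r_{M_0}(p^{(d,m_0)})$. Taking expectations gives
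\[
\liminf_n\E\ell/n\ge\E\,r_{M_0}(p^{(d,m_0)}).
\]
As $m_0\to\infty$, martingale convergence gives $p^{(d,m_0)}\to p^{(d)}$ almost surely. The limit lies in $\mathcal Q$, since $\mathcal Q$ is closed and convex. The right side tends to $\E r_{M_0}(p^{(d)})$ by bounded convergence. As $M_0\to\infty$, this tends to $\E r(p^{(d)})$ by monotone convergence.

If the source constraint is inactive, use only tangents with $L=0$. The proof of Lemma~\ref{lem:tan}(i), with the constraint omitted, shows that they suffice. The price is then always $\id$. Hence the learner designed for $d=1$ is committed at every latency.
\end{proof}

For comparison, consider a fixed learner. Jensen's inequality and $H_\alpha^\uparrow\le H$ give $\Psi_g(\rho)\ge e^{\beta(p_\rho\cdot g-H(\rho))}$. Thus every normalized score satisfies $p\cdot g\le r(p)$ on $\mathcal Q$. A fixed learner therefore has $\E G\le nr(\bar p)$, where $\bar p$ is the law of one announcement. This remains true if its scores vary with time.

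\subsection{Application to Burst Noise}

For single-photon BB84 with detection probability $\eta$ and $X$-error rate $\phi$,
\[
r(p)=\tfrac\eta4\big(\ln2-h(\phi)\big),
\]
where $h$ is the binary entropy. A lossy dephasing channel attains this value. The matching lower bound follows from \eqref{eq:tan} with $L=0$, $W_{\mathsf k}=\sum_j\ln(2q(j))P_j$, $f(\mathsf k)=\ln2$, and $f(j)=\ln q(j)$, by letting $q\to(1-\phi,\phi)$. All other entries are zero. The source constraint is therefore inactive.

Now let a lossless channel alternate between noiseless transmission and complete $Z$-dephasing. Its hidden state is a stationary Markov chain that flips with probability $10^{-3}$ per pulse. The raw keys agree, so no error correction is needed. The mean $X$-error rate is $1/4$. With $h_2=h/\ln2$, fixed learners are limited to $1-h_2(1/4)<0.189$ bits per raw key bit.

Let $\phi_0$ be the error probability given all past announcements. Let $H_0$ be the entropy of the choice among key, test, and mismatched rounds. The entropy rate of the announcements is $H_0+\frac14\E h(\phi_0)$. It is at most the entropy rate of the announcements together with the hidden state, which is $h(10^{-3})+H_0+\frac18\ln2$. Hence, at every latency, Theorem~\ref{thm:cap} gives
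\[
1-\E h_2(\phi_0)\ge\tfrac12-4h_2(10^{-3})>0.454
\]
bits per raw key bit.

\section{Attacks on ML for QKD}
\label{sec:attack}

An uncommitted learner looks safe, since each score it uses is valid for a single round. However, Eve can inspect a pulse in flight and encode what she finds in an earlier announcement. She then controls which score is applied to that pulse. We combine this idea with photon-number splitting \cite{pns}.

Take the BB84 protocol of Section~\ref{sec:pred}. Let the source emit two copies of the signal photon with probability $\mu=1/10$, and one copy otherwise, independently of Alice's basis and bit.

\begin{theorem}\label{thm:attack}
For this protocol and every sufficiently small fixed $\beta$, there are an uncommitted learner and an attack at latency $2$ with the following properties.
\begin{enumerate}
\item Inequality \eqref{eq:acc} fails by a factor exponential in $n$.
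\item For fixed $\varepsilon$ and verification tag length, rule \eqref{eq:len} outputs at least $6\times10^{-4}n$ nats of key with probability tending to one. Eve knows the entire key.
\item The announcements have exactly the law $P$ of a stationary honest channel, for which $R_2(P)=0<R_1(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The scores.} Write $A=A_1\oplus A_2$ for the one-photon and two-photon sectors. The measurement is block diagonal, and $\tau$ has weight $\mu$ on $A_2$. Take $g^q$ from \eqref{eq:bb84} with $q=(9/10,1/10)$. Use the certificate of Section~\ref{sec:pred} on $A_1B$, and $\sigma=\id$ on the other sector.

Since $g^q\le\ln2$, the left side of \eqref{eq:cert} is at most $(\id_{A_1}\oplus2^\beta\id_{A_2})\otimes\id_B$. Therefore
\[
g^*=g^q-\beta^{-1}\ln(1-\mu+\mu2^\beta)
\]
is certified by a price proportional to $\id_{A_1}\oplus2^\beta\id_{A_2}$. This is the familiar correction for tagged pulses \cite{gllp}. The zero score is certified by $\id$. Both scores are normalized, by Proposition~\ref{prop:tight}.

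In a detected round without noise, the announcements $\mathsf k,0,\times$ have probabilities $\frac14,\frac14,\frac12$. As $\beta\to0$, the mean $s$ of $g^*$ in such a round tends to $\frac14\ln\frac95-\frac1{10}\ln2>0.077$. Fix $\beta$ so that $s>0.07$.

\emph{The learner.} Let $\delta_t=1$ if round $t$ is detected, and $\delta_t=0$ otherwise. The learner uses $g^*$ when $(\delta_{t-2},\delta_{t-1})=(0,1)$, and the zero score otherwise.

\emph{The attack.} Eve measures the photon number of each pulse as it is emitted, which does not disturb the encoding. Let $m_t=1$ for two photons and $m_t=0$ for one. She samples $m_0$ and $m_{n+1}$ herself from the same distribution. At latency $2$, she knows $m_{t+1}$ before she must deliver pulse $t$. She sets
\begin{equation}\label{eq:shutter}
\delta_t=m_t\max(m_{t-1},m_{t+1}).
\end{equation}
If $\delta_t=1$, she forwards one photon and keeps the other. Otherwise she sends the vacuum. She causes no errors, and she learns every raw key bit once its basis is announced.

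The event $(\delta_{t-2},\delta_{t-1})=(0,1)$ is the same as $(m_{t-2},m_{t-1},m_t)=(0,1,1)$. It has probability $(1-\mu)\mu^2=0.009$ and implies $\delta_t=1$. The basis choices are independent of the $m_t$, so
\[
\E G=0.009\,s\,(n-2),\qquad 0.009\,s>6.3\times10^{-4}.
\]
Since Eve knows the raw key, $N(\omega_v)=\Pr[v]$. The left side of \eqref{eq:acc} is then $\E e^{\beta G}\ge e^{\beta\E G}$, which proves the first claim.

The terms of $G$ are bounded and have a finite range of dependence, so $G$ has variance $O(n)$. Reconciliation requires only the verification tag. Chebyshev's inequality proves the second claim.

\emph{The honest channel.} Let a shutter follow \eqref{eq:shutter}, driven by an independent copy of the sequence $(m_t)$. When open, it passes one photon without noise. This channel is stationary and produces the same law $P$.

The attack has $H(Z^n|C^nE)=0$. The last step in the proof of Theorem~\ref{thm:conv} therefore gives $R_2(P)=0$. At latency $1$, the same learner is committed. Theorem~\ref{thm:sec} with $\varepsilon_n=e^{-\sqrt n}$ then gives $R_1(P)\ge0.009\,s>0$.
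\end{proof}

The learner in this proof is a sensible one: on the honest channel, a detection after a gap is always followed by another detection. No detector based on the announcements can distinguish the attack from that channel. The example also shows that latency can strictly reduce the optimal rate.

As we read them, \cite[Sec.~4.2]{meat} and \cite[Sec.~7.3]{tupkary} allow a different score for each history and normalize each score separately. Theorem~\ref{thm:attack} shows that this condition alone does not imply \eqref{eq:acc}, so the fully adaptive statement needs a further hypothesis. Commitment is sufficient. Our example does not contradict the channel chain rule of \cite{meat}, and it does not affect key rates computed with scores fixed in advance.

\section{Conclusion}

This paper gave conditions under which ML can control a QKD system without being trusted. A model may choose the settings and the key estimate in every round, provided that it commits the source price at emission. For stationary channels, an online learner reaches the optimal extraction rate at latency one, and at every latency when the source constraint is inactive. Without the commitment, a poisoned learner can lose the entire key.

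\subsection{Challenges}

The results assume finite-dimensional, correctly characterized devices, and a model that cannot read the raw key. The optimality statements concern a fixed source, measurement, and raw key map, before the cost of reconciliation. The converse also uses immediate announcements, so protocols that withhold them might achieve more.

The constants in Theorem~\ref{thm:regret} are not optimized. Its projection step is a convex optimization problem whose running time we have not analyzed, although the BB84 score \eqref{eq:bb84} requires no optimization. We report no experiments or simulations, and the burst channel is a stylized example.

\subsection{Open Problems}

\begin{itemize}
\item Determine $R_d(P)$ for $d>1$ when the source constraint is active. BB84 attains the upper bound in Theorem~\ref{thm:cap}, while the shutter channel attains the lower bound.
\item Find the optimal rate when announcements are withheld until the end of the run.
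\item Extend the certificates to continuous-variable systems and to sources with memory.
\item Prove regret bounds for the choice of physical settings, for which Theorem~\ref{thm:sec} already provides security.
\end{itemize}

\end{document}
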